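\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[parfill]{parskip}
\setlist{nosep}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mR}{\mathbb{R}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mN}{\mathbb{N}}
\newcommand{\mE}{\mathbb{E}}
\newcommand{\mg}{\mathfrak{g}}
\newcommand{\mk}{\mathfrak{k}'}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tI}{\widetilde{I}}
\newcommand{\tK}{\widetilde{K}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[The minimal representation by separation of variables]{The minimal representation of the orthosymplectic Lie supergroup by separation of variables}
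\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Barbier and Frahm which decomposes the Schr\"odinger model of the minimal representation of $\osp(p,q|2n)$ and thereby integrates it to $OSp(p,q|2n)$. We read the generating function of the generalised Laguerre functions as a product of solutions of two Helmholtz equations. The action of the Bessel operators then follows from the chain rule. The argument also decides simplicity and indecomposability for all admitted parameters, and corrects the original statement in some boundary cases.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{The Schr\"odinger model}

The minimal representation of $O(p,q)$ can be realised on functions on the isotropic cone in $\mR^{p-1}\oplus\mR^{q-1}$, see \cite{KO,KM,HKM}. This model has a simple inner product, but it hides the $K$-types, because the maximal compact subalgebra acts by differential operators of second order. Kobayashi and {\O}rsted \cite{KO} found a $K$-Bessel function in the lowest $K$-type. The radial vectors in the higher $K$-types are the generalised Laguerre functions of Hilgert, Kobayashi, Mano and M\"ollers \cite{HKMM}.

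\subsection*{The orthosymplectic case}

Barbier and Frahm \cite{BF} extended the model to $\mg=\osp(p,q|2n)$. Their main theorem \cite[Theorem 5.3]{BF} describes the $\mg$-module $W$ generated by the $K$-Bessel function, together with its decomposition under $\mk=\osp(p|2n)\oplus\mathfrak{so}(q)$. It implies that $W$ integrates to the supergroup when $p+q$ is even.

Their proof computes the Bessel operators on products of Laguerre functions and spherical harmonics. For this they establish four differential recurrence relations, and they take a fifth from \cite{Mo}. They then use the irreducibility of spherical harmonics in superspace, and identify the $\mk$-types by a second computation with Gegenbauer polynomials.

\subsection*{Separation of variables}

Our aim is to prove the theorem and its corollary without these computations. The Bessel operators are tangential to the cone $|x|=|y|$, so a function on the cone may be extended in any convenient way. We extend the generating function of the Laguerre functions as
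\[
(1-t)^{-c}\,f\Big(\frac{tx}{1-t}\Big)\,g\Big(\frac{y}{1-t}\Big),\qquad \Delta f=f,\quad \Delta g=g,
\]
and we no longer require $f$ and $g$ to be radial. There are then three steps.
\begin{itemize}
\item On such a product the Laplacians are scalars. By the chain rule, one summand of $\mk$ acts only on $f$ and the other only on $g$.
\item Write $f=P(\partial)u$ with $u$ radial, and similarly for $g$. On the polynomial $P$ the action is the usual conformal action on a sphere, which is of first order.
\item After homogenising $P$ it is the action by rotations in one more variable. This identifies the $\mk$-types.
\end{itemize}
The four recurrence relations and the Gegenbauer polynomials are not needed, and the fifth relation follows from the same chain rule. For simplicity of $W$ we use only eigenvalues of Casimir elements.

Two assertions of \cite[Theorem 5.3]{BF} are false in boundary cases. The module $W$ is never simple if $p=2$ or $q=2$. Moreover, if $p+q-2n\leq4$, finitely many $\mk$-types may be quotients of spaces of polynomials rather than spaces of harmonics. We determine exactly when these assertions fail and prove them in all other cases, see Remark~\ref{rem:compare}. The annihilator, the Gelfand--Kirillov dimension and the invariant form are the subject of separate results in \cite{BF}, which we do not revisit.

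\subsection*{Relation to other work}

The closest work is \cite{BF}, and we know of no other proof of the theorem. For $q=2$ it is quoted in \cite{BCD}. For $n=0$, some of the explicit vectors appear earlier in \cite{HKMM} and \cite[Theorem 3.1.1]{KM}. The radial generating function is due to \cite{HKMM}. The recurrence in Proposition~\ref{prop:D} is known \cite[Proposition 3.6.1]{Mo}, but we include a proof.

The tools in Section~\ref{sec:sphere} are classical in the even case. The modules $M_\sigma$ are spherical principal series, the map $S$ in Proposition~\ref{prop:Wj} is a Knapp--Stein operator, and finding submodules from raising and lowering coefficients is the method of \cite{HT}. Lemma~\ref{lem:helm} combines Hobson's formula \cite{Ho} with a form of the Gell-Mann formula \cite{He}. Deriving identities for Bessel functions from the Helmholtz equation is also an old idea \cite{Mi}. What we add is the intertwining operator of Proposition~\ref{prop:Phi} and the proof built on it.

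\subsection*{Structure of the paper}

Section~\ref{sec:prelim} fixes notation and recalls the representation on the cone. Section~\ref{sec:sphere} relates polynomials on a supersphere to the Helmholtz equation. In Section~\ref{sec:main} we state and prove the main result (Theorem~\ref{thm:main}) and integrate $W$ (Corollary~\ref{cor:group}). The Appendix lists the definitions and standard properties of the special functions.

\section{Preliminaries and notations}\label{sec:prelim}

Functions and modules are complex, $\imath=\sqrt{-1}$, and $0\in\mN$. Brackets are supercommutators.

\subsection{Superpolynomials and spherical harmonics}

Let $V$ be a superspace with coordinates $z_1,z_2,\ldots$ of parities $|i|$. The even coordinates come first, and there is at least one. Let $(\beta_{ij})$ be an even, supersymmetric, non-degenerate form whose even block is the identity, with inverse $(\beta^{ij})$. The superdimension $d$ is the number of even coordinates minus the number of odd ones. Let $\partial_i$ be the derivation with $\partial_iz_j=\beta_{ij}$, and put
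\[
|z|^2=\sum\beta^{ij}z_iz_j,\qquad \mE=\sum\beta^{ij}z_i\partial_j,\qquad \Delta=\sum\beta^{ij}\partial_i\partial_j .
\]
Then $\mE$ is the Euler operator, and
\[
\partial_i|z|^2=2z_i,\qquad [\Delta,z_i]=2\partial_i,\qquad [\Delta,|z|^2]=4\mE+2d .
\]
The operators $L_{ij}=z_i\partial_j-(-1)^{|i||j|}z_j\partial_i$ span $\osp(V)$ and commute with $|z|^2$, $\mE$ and $\Delta$. The quadratic Casimir element of $\osp(V)$ acts on functions on $V$ by
\begin{equation}\label{eq:casimir}
\Omega_V=\mE(\mE+d-2)-|z|^2\Delta ,
\end{equation}
see \cite[Section 2.2]{Co}.

Let $\cP(V)=\bigoplus_k\cP_k(V)$ be the graded algebra of polynomials, and set
\[
\cH_k(V)=\cP_k(V)\cap\ker\Delta,\qquad \cQ_k(V)=\cP_k(V)/|z|^2\cP_{k-2}(V).
\]
On $\cH_k(V)$ the Casimir element is the scalar $k(k+d-2)$. We need the Fischer decomposition one degree at a time.

\begin{lemma}\label{lem:fischer}
If $2k-2m+d-2\neq0$ for all integers $1\leq m\leq k/2$, then $\cP_k=\cH_k\oplus|z|^2\cP_{k-2}$, and hence $\cQ_k\cong\cH_k$. If $d\notin-2\mN$, this applies to every $k$.
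\end{lemma}

\begin{proof}
For $P\in\cP_{k-2m}$ the commutation relations give
\begin{equation}\label{eq:fischer}
\Delta(|z|^{2m}P)=|z|^{2m}\Delta P+2m(2k-2m+d-2)|z|^{2m-2}P .
\end{equation}
The polynomial $|z|^2$ is monic in $z_1$, so it is not a zero divisor. If $|z|^{2m}P\neq0$ were harmonic with $m\geq1$ maximal, then $|z|^2$ would divide $P$, a contradiction. So $\Delta\circ|z|^2$ is injective on $\cP_{k-2}$, hence bijective, which gives the decomposition.
\end{proof}

\subsection{The representation on the minimal orbit}\label{sec:rep}

Fix $p,q\geq2$ and $n\geq0$. Let $V_1,V_2$ be the spaces $\mR^{p-1|2n}$ and $\mR^{q-1}$, ordered so that their superdimensions are $\mu+2$ and $\nu+2$, where
\[
\mu=\max(p-2n-3,q-3),\qquad \nu=\min(p-2n-3,q-3).
\]
Note that $\mu\geq-1$. We call the coordinates $x_i$ on $V_1$ and $y_i$ on $V_2$. One of the two spaces is purely even, so functions of $x$ commute with functions of $y$. Put
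\[
c=\frac{\mu+\nu+2}{2},\qquad \sigma_j=j+\frac{\mu-\nu}{2}=j+c-1-\nu,\qquad D=\mE_x+\mE_y+c .
\]
For $j\in\mN$ we have $\sigma_j\in\mN$ if and only if $p+q$ is even.

The minimal orbit $C$ is the submanifold of $(V_1\oplus V_2)\setminus\{0\}$ defined by the function $R^2=|x|^2-|y|^2$. On $C$ we write $r=|x|=|y|$. This is the function $|X|$ of \cite{BF}. The map $(r,x/r,y/r)$ identifies $C$ with the product of $\mR^+$ and the unit superspheres of $V_1$ and $V_2$.

The representation $\pi_C$ of $\mg=\osp(p,q|2n)$ on $\Gamma(\cO_C)$ is defined in \cite[Sections 3.5 and 4.3]{BF}, following \cite{BC}. Its image is spanned over $\mC$ by the coordinate functions, the infinitesimal rotations preserving $R^2$, the operator $D$, and the Bessel operators
\[
2D\partial^x_i-x_i(\Delta_x-\Delta_y),\qquad 2D\partial^y_i-y_i(\Delta_y-\Delta_x).
\]
The commutators of the latter with $R^2$ are $4R^2\partial^x_i$ and $4R^2\partial^y_i$. Thus all these operators preserve the ideal of $C$, and can be evaluated on any extension of a function to a neighbourhood of $C$.

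Let $U_1$ and $U_2$ be obtained from $V_1$ and $V_2$ by adding even coordinates $x_0$ and $y_0$. We use the subalgebras
\[
\mk=\osp(U_1)\oplus\osp(U_2),\qquad \mk_0=\osp(V_1)\oplus\osp(V_2)
\]
of $\mg$. The algebra $\mk_0$ acts by the operators $L_{ij}$. With a suitable choice of the signs of $x_0$ and $y_0$, the remaining generators $L_{i0}$ of $\osp(U_1)$ and $\osp(U_2)$ act by $\imath A_i$ and $\imath B_i$ respectively, where
\[
A_i=D\partial^x_i-\tfrac12x_i(1+\Delta_x-\Delta_y),\qquad B_i=-D\partial^y_i+\tfrac12y_i(1-\Delta_x+\Delta_y).
\]
The infinitesimal hyperbolic rotation $L_e$ of the $(x_0,y_0)$-plane acts by $-D$. Together, $\mk$ and $L_e$ generate $\mg$.

\section{The supersphere and the Helmholtz equation}\label{sec:sphere}

In this section $V$ has superdimension $d\notin-2\mN$, and $U$ is obtained from $V$ by adding an even coordinate $z_0$.

\subsection{The conformal action}

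Put $M(V)=\cP(V)/(|z|^2-1)$. By Lemma~\ref{lem:fischer} we have $M(V)=\bigoplus_k\cH_k(V)$.

This space embeds into the functions on the unit supersphere. Indeed, each class has a representative $P_0+z_1P_1$ with $P_0,P_1$ independent of $z_1$. The variables $z_2,z_3,\ldots$ are coordinates on each hemisphere $\pm z_1>0$, so vanishing on both hemispheres forces $P_0=P_1=0$.

For $\sigma\in\mC$ define
\[
\tau_i^\sigma=z_i(\mE-\sigma)-\partial_i .
\]
These operators act on $M(V)$, because $[\tau_i^\sigma,|z|^2]=2z_i(|z|^2-1)$. For $\phi\in\cH_k(V)$ set $\phi_i^-=\partial_i\phi/(2k+d-2)$, read as $0$ if $k=0$, and $\phi_i^+=z_i\phi-|z|^2\phi_i^-$. Then $\phi_i^\pm\in\cH_{k\pm1}(V)$ by \eqref{eq:fischer}, and in $M(V)$ we have
\begin{equation}\label{eq:tau}
\tau_i^\sigma\phi=(k-\sigma)\phi_i^+-(k+\sigma+d-2)\phi_i^- .
\end{equation}

\begin{lemma}\label{lem:sphere}
Letting $L_{i0}$ act by $\imath\tau_i^\sigma$ extends the $\osp(V)$-module $M(V)$ to an $\osp(U)$-module $M_\sigma(V)$. The submodule $N_\sigma(V)$ generated by $1$ is all of $M_\sigma(V)$ if $\sigma\notin\mN$, whereas
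\[
N_\sigma(V)=\bigoplus_{k\leq\sigma}\cH_k(V)\cong\cQ_\sigma(U)\qquad\text{if }\sigma\in\mN .
\]
\end{lemma}

\begin{proof}
Let $\sigma\in\mN$. The substitution $z_0=\imath$ identifies $\cP_\sigma(U)$ with the polynomials on $V$ of degree at most $\sigma$. It turns $z_0^2+|z|^2$ into $|z|^2-1$, and $L_{i0}=z_i\partial_0-z_0\partial_i$ into $\imath\tau_i^\sigma$. Hence it identifies $\cQ_\sigma(U)$ with $\bigoplus_{k\leq\sigma}\cH_k(V)$.

On any given vector, the commutation relations of $\osp(U)$ therefore hold for all large $\sigma\in\mN$. They are polynomial in $\sigma$, so they hold for all $\sigma$.

Finally, $\tau_i^\sigma P=(k-\sigma)z_iP-\partial_iP$ for $P\in\cP_k(V)$. So if $N_\sigma(V)$ contains all polynomials of degree at most $k$, and $k\neq\sigma$, it contains those of degree $k+1$.
\end{proof}

\subsection{Radial superfunctions}

A radial function is a function $u=h(|z|^2/2)$ on $V\setminus\{0\}$, with $h$ smooth on $\mR^+$. It is defined by Taylor expansion in the nilpotent part of $|z|^2$. With $u_k=h^{(k)}(|z|^2/2)$, the chain rule gives $\partial_iu_k=z_iu_{k+1}$ and $\Delta u=d\,u_1+|z|^2u_2$. We write $P\mapsto P(\partial)$ for the algebra homomorphism $z_i\mapsto\partial_i$.

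\begin{lemma}\label{lem:helm}
Let $u$ be radial with $\Delta u=u$. Then $P\mapsto P(\partial)u$ is an $\osp(V)$-homomorphism from $M(V)$ to the solutions of $\Delta f=f$. For $\phi\in\cH_k(V)$ and $s\in\mC$ it satisfies
\begin{align}
\phi(\partial)u&=u_k\phi,\label{eq:hobson}\\
\big(z_i+(s-\mE)\partial_i\big)P(\partial)u&=(\tau_i^{1-d-s}P)(\partial)u .\label{eq:helm}
\end{align}
\end{lemma}

\begin{proof}
The first claim follows from $\Delta u=u$, $L_{ij}u=0$ and $[L_{ij},P(\partial)]=(L_{ij}P)(\partial)$.

We have $k\phi=\sum\beta^{ij}z_i\partial_j\phi$ with $\partial_j\phi$ harmonic. So \eqref{eq:hobson} follows by induction on $k$:
\[
k\phi(\partial)u=\sum\beta^{ij}\partial_i(u_{k-1}\partial_j\phi)=u_k\mE\phi+u_{k-1}\Delta\phi=ku_k\phi .
\]

Let $T=z_i+(s-\mE)\partial_i$. Since $u=d\,u_1+|z|^2u_2$,
\[
Tu=z_i\big(u+(s-1)u_1-|z|^2u_2\big)=(s+d-1)\partial_iu .
\]
From $[z_i,P(\partial)]=-(\partial_iP)(\partial)$ and $[\mE,P(\partial)]=-(\mE P)(\partial)$ we get $[T,P(\partial)]=(z_i\mE P-\partial_iP)(\partial)$. These two formulas give \eqref{eq:helm}.
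\end{proof}

\section{Integration to the conformal group}\label{sec:main}

From now on we assume $\nu+2\notin-2\mN$. Then Section~\ref{sec:sphere} applies to both $V_1$ and $V_2$, and $\nu$ is odd whenever it is negative.

\subsection{The module $W$}

With the functions of Appendix~\ref{app}, define
\[
W=U(\mg)\,\tK_{\nu/2}(r),\qquad W_j=U(\mk)\,\Lambda^{\mu,\nu}_{2,j}(r),
\]
and, for $0\leq k\leq j$ and $l\geq0$,
\[
W_{j,k,l}=\Lambda^{\mu+2k,\nu+2l}_{2,j-k}(r)\,\cH_k(V_1)\,\cH_l(V_2)\subset\Gamma(\cO_C).
\]

\begin{theorem}\label{thm:main}
Assume $\nu+2\notin-2\mN$. Then $W_{j,k,l}\cong\cH_k(V_1)\otimes\cH_l(V_2)$ as $\mk_0$-modules, and the following holds.
\begin{enumerate}
\item We have $W=\bigoplus_{j=0}^\infty W_j$.
\item Suppose that $p+q$ is odd or $\mu+\nu\geq0$, that is, $c\notin-\mN$. If $p,q\geq3$, then $W$ is simple. If $\min(p,q)=2$, then $W$ is the direct sum of two simple modules, one supported on each component of $C$. If instead $c\in-\mN$, then $W$ is indecomposable but not simple.
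\item If $p+q$ is even, then $W$ is $\mk$-finite and, as $\mk$-modules,
\[
W_j=\bigoplus_{k=0}^j\bigoplus_{l=0}^{\sigma_j}W_{j,k,l}\cong\cH_j(U_1)\otimes\cQ_{\sigma_j}(U_2).
\]
This is isomorphic to $\cH_j(U_1)\otimes\cH_{\sigma_j}(U_2)$ if and only if $j+c>0$ or $(j,\mu)=(0,-1)$.
\item If $p+q$ is odd, then
\[
W_j=\bigoplus_{k=0}^j\bigoplus_{l=0}^{\infty}W_{j,k,l},
\]
and $W_j$ is finite-dimensional if and only if $\min(p,q)=2$.
\end{enumerate}
\end{theorem}

\begin{proof}
The first assertion is in Corollary~\ref{cor:direct}. Parts (1), (3) and (4) follow from Propositions~\ref{prop:Wj} and~\ref{prop:QH} with Lemma~\ref{lem:sphere}. Part (2) is Proposition~\ref{prop:simple}.
\end{proof}

\begin{remark}\label{rem:compare}
In \cite[Theorem 5.3]{BF} the value $\nu=0$ is excluded, as are $p=3$ and $q=3$ in part (2). The other differences are as follows.
\begin{enumerate}[label=(\alph*)]
\item For $\min(p,q)=2$, it is asserted there that $W$ is indecomposable, and simple for a list of parameters. By part (2), $W$ is then never simple, and it is indecomposable only if $c\in-\mN$. For $\mathfrak{so}(4,2)$ this is the familiar splitting into a highest and a lowest weight module.
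\item The isomorphism $W_j\cong\cH_j(U_1)\otimes\cH_{\sigma_j}(U_2)$ is asserted there for all $j$. Part (3) lists the exceptions. For example, for $\osp(4,4|4)$ the module $W_0\cong\cQ_2(\mR^{4|4})$ has no invariant vector, whereas $\cH_2(\mR^{4|4})$ contains the quadratic form.
\item The summands $W_{j,k,l}$ are called irreducible there. This refers to a known fact about harmonics: for $d\notin-2\mN$, a non-zero $\cH_k(V)$ is an irreducible $\osp(V)$-module \cite[Theorem 5.2]{Co}, apart from the classical exception $\cH_k(\mR^2)$, $k>0$, which is a sum of two lines. With that exception, the non-zero $W_{j,k,l}$ are thus irreducible. None of our proofs uses this fact.
\end{enumerate}
\end{remark}

\subsection{Separation of variables}

Put $a=t/(1-t)$ and $b=1/(1-t)$. For smooth functions $f$ on $V_1$ and $g$ on $V_2\setminus\{0\}$, let
\[
G(f,g)=b^c\,f(ax)\,g(by).
\]
Let $G_j(f,g)$ be the coefficient of $t^j$ in its Taylor series at $t=0$. This is a function on a neighbourhood of $C$.

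The operator $\mE_t=t\partial_t$ satisfies $\mE_ta=\mE_tb=ab$, so $\mE_tG=(ac+b\mE_x+a\mE_y)G$. Since $b=a+1$, this can be written in two ways:
\begin{equation}\label{eq:chain}
aDG=(\mE_t-\mE_x)G,\qquad bDG=(\mE_t+c+\mE_y)G .
\end{equation}

By \eqref{eq:bessel}, the radial functions $u=\tI_{\mu/2}(|x|)$ and $v=\tK_{\nu/2}(|y|)$ satisfy $\Delta u=u$ and $\Delta v=v$. Moreover, $u$ is smooth on all of $V_1$.

\begin{proposition}\label{prop:Phi}
For $j\in\mN$, the map
\[
\Phi_j\colon M_{-j-\mu-1}(V_1)\otimes M_{\sigma_j}(V_2)\to\Gamma(\cO_C),\qquad P\otimes P'\mapsto G_j\big(P(\partial)u,P'(\partial)v\big)\big|_C,
\]
is a $\mk$-homomorphism. For $\phi\in\cH_k(V_1)$ and $\psi\in\cH_l(V_2)$ we have
\begin{equation}\label{eq:Phi}
\Phi_j(\phi\otimes\psi)=(-1)^l2^{-k-l}\,\Lambda^{\mu+2k,\nu+2l}_{2,j-k}(r)\,\phi\psi ,
\end{equation}
which is zero if $k>j$.
\end{proposition}

\begin{proof}
Let $\Delta f=f$ and $\Delta g=g$. Then $\Delta_x$ and $\Delta_y$ multiply $G(f,g)$ by $a^2$ and $b^2$. Since $1+a^2-b^2=-2a$ and $1-a^2+b^2=2b$, equation \eqref{eq:chain} gives
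\begin{align*}
A_iG(f,g)&=ax_iG(f,g)+aDG(\partial_if,g)=G(x_if,g)+(\mE_t-\mE_x)G(\partial_if,g),\\
B_iG(f,g)&=by_iG(f,g)-bDG(f,\partial_ig)=G(f,y_ig)-(\mE_t+c+\mE_y)G(f,\partial_ig).
\end{align*}
On the coefficient of $t^j$, the operator $A_i$ therefore acts by applying $x_i+(j-\mE)\partial_i$ to $f$, and $B_i$ acts by applying $y_i+(-j-c-\mE)\partial_i$ to $g$. Lemma~\ref{lem:helm} turns these into $\tau_i^{-j-\mu-1}$ and $\tau_i^{\sigma_j}$. The same lemma gives equivariance under $\mk_0$, which commutes with dilations.

By \eqref{eq:hobson} and \eqref{eq:bessel},
\[
G\big(\phi(\partial)u,\psi(\partial)v\big)\big|_C=(-1)^l2^{-k-l}\,\phi\psi\;t^k\,b^{c+k+l}\,\tI_{\mu/2+k}(ar)\,\tK_{\nu/2+l}(br).
\]
Comparison with the definition \eqref{eq:laguerre} gives \eqref{eq:Phi}.
\end{proof}

The action of $L_e$ also follows from \eqref{eq:chain}.

\begin{proposition}\label{prop:D}
Let $\phi\in\cH_k(V_1)$, $\psi\in\cH_l(V_2)$ and $F_j=\Phi_j(\phi\otimes\psi)$. Then $DF_k=F_{k+1}$, and for $j>k$
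\begin{equation}\label{eq:D}
(2j+\mu+1)DF_j=(j+1-k)(j+1+k+\mu)F_{j+1}-(j+l+c-1)(\sigma_j-l)F_{j-1}.
\end{equation}
\end{proposition}

\begin{proof}
Extend $F_j$ off the cone as $G_j(f,g)$, with $f=u_k\phi$ and $g=v_l\psi$. Since $a=tb$, equation \eqref{eq:chain} gives, for all $j$,
\begin{equation}\label{eq:step}
(j+1-\mE_x)F_{j+1}=(j+c+\mE_y)F_j .
\end{equation}
The Taylor series of $f$ has terms only in degrees $k,k+2,\ldots$, so $\mE_x=k$ on $F_k$ and on $F_{k+1}$. Hence \eqref{eq:step} with $j=k$ reads $F_{k+1}=DF_k$.

By \eqref{eq:casimir} we have $|x|^2f=(\mE-k)(\mE+k+\mu)f$ and $|y|^2g=(\mE-l)(\mE+l+\nu)g$. Also $G(|x|^2f,g)=t^2G(f,|y|^2g)$ on $C$. This gives the first of the following identities on $C$. The second is \eqref{eq:step} applied twice.
\begin{align*}
(\mE_x-k)(\mE_x+k+\mu)F_{j+1}&=(\mE_y-l)(\mE_y+l+\nu)F_{j-1},\\
(j-\mE_x)(j+1-\mE_x)F_{j+1}&=(j+c+\mE_y)(j+c-1+\mE_y)F_{j-1}.
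\end{align*}
On subtracting, the squares cancel. With $\kappa=2j+\mu+1$, what remains is
\begin{multline*}
\big[(j+1-k)(j+1+k+\mu)-\kappa(j+1-\mE_x)\big]F_{j+1}\\
=\big[(j+l+c-1)(\sigma_j-l)-\kappa(j+c-1+\mE_y)\big]F_{j-1}.
\end{multline*}
By \eqref{eq:step}, the two expressions multiplied by $\kappa$ are $(j+c+\mE_y)F_j$ and $(j-\mE_x)F_j$. Their difference is $DF_j$.
\end{proof}

\begin{corollary}\label{cor:direct}
For $k\leq j$, the map $\Phi_j$ takes $\cH_k(V_1)\otimes\cH_l(V_2)$ bijectively onto $W_{j,k,l}$. The sum of all the spaces $W_{j,k,l}$ is direct.
\end{corollary}

\begin{proof}
The product structure of $C$ embeds $\mathcal{C}^\infty(\mR^+)\otimes M(V_1)\otimes M(V_2)$ into $\Gamma(\cO_C)$. So we may fix $k,l$ with $\cH_k(V_1)\otimes\cH_l(V_2)\neq0$, and need only show that the radial factors in \eqref{eq:Phi} for $j\geq k$ are linearly independent.

By Proposition~\ref{prop:D}, the $j$-th factor is obtained from $\tK_{\nu/2+l}$ by applying a polynomial in $r\frac{d}{dr}$ of degree exactly $j-k$. By \eqref{eq:bessel} and \eqref{eq:asymp}, $(r\frac{d}{dr})^m\tK_\alpha\sim(-r)^m\tK_\alpha$ as $r\to\infty$. The factors thus have distinct orders of decay.
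\end{proof}

\subsection{The decomposition under $\mk$}

We first note that
\begin{equation}\label{eq:mu}
c\notin-\mN\quad\Longrightarrow\quad\mu\geq0 .
\end{equation}
Indeed, if $\mu=-1$, then $\nu$ is negative and odd, so $c=(\nu+1)/2\in-\mN$. For $c\notin-\mN$, the space $V_1$ therefore has at least two even coordinates, and $\min(p,q)=2$ means that $V_2$ has only one.

\begin{proposition}\label{prop:Wj}
We have $W=\bigoplus_jW_j$ and
\[
W_j=\bigoplus_{k\leq j}\bigoplus_lW_{j,k,l}\cong\cH_j(U_1)\otimes N_{\sigma_j}(V_2),
\]
where $0\leq l\leq\sigma_j$ if $p+q$ is even and $l\in\mN$ if $p+q$ is odd. In the latter case $\dim W_j<\infty$ if and only if $\min(p,q)=2$.
\end{proposition}

\begin{proof}
Since $\Lambda^{\mu,\nu}_{2,j}(r)=\Phi_j(1\otimes1)$, we have
\[
W_j=\Phi_j\big(N_{-j-\mu-1}(V_1)\otimes N_{\sigma_j}(V_2)\big).
\]
The first factor is all of $M(V_1)$ unless $(j,\mu)=(0,-1)$. In every case it contains the $\cH_k(V_1)$ with $k\leq j$. The decomposition of $W_j$ now follows from Lemma~\ref{lem:sphere} and Corollary~\ref{cor:direct}.

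Let $S$ be multiplication by $\gamma_k$ on $\cH_k(V_1)$, where $\gamma_0=1$, $\gamma_k=0$ for $k>j$, and
\[
(k+j+\mu+1)\gamma_{k+1}=(k-j)\gamma_k .
\]
By \eqref{eq:tau} we have $S\tau_i^{-j-\mu-1}=\tau_i^jS$. As $\gamma_k\neq0$ for $k\leq j$, the maps $S\otimes1$ and $\Phi_j$ have the same kernel. The image of $S$ is $N_j(V_1)\cong\cQ_j(U_1)$, and $\cQ_j(U_1)\cong\cH_j(U_1)$ because $U_1$ has positive superdimension. This gives the isomorphism.

By Proposition~\ref{prop:D}, the sum $\bigoplus_jW_j$ is stable under $D$. Here the factor $\sigma_j-l$ ensures that the bound on $l$ is respected. So this sum is a $\mg$-module containing $\tK_{\nu/2}(r)$, and it contains $W$. The same proposition shows that $\Lambda^{\mu,\nu}_{2,j}(r)\in\mC[D]\tK_{\nu/2}(r)$, which gives the reverse inclusion.

Finally, let $p+q$ be odd. The space $M(V_2)$ is free of rank two over the polynomials in $y_2,y_3,\ldots$. It is finite-dimensional exactly when $y_1$ is the only even coordinate. By \eqref{eq:mu} this means $\min(p,q)=2$.
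\end{proof}

\begin{proposition}\label{prop:QH}
Let $p+q$ be even. Then $W_j\cong\cH_j(U_1)\otimes\cH_{\sigma_j}(U_2)$ if and only if $j+c>0$ or $(j,\mu)=(0,-1)$.
\end{proposition}

\begin{proof}
Put $\sigma=\sigma_j$ and $m_0=j+(\mu+1)/2$, so that $2m_0-\sigma=j+c$. For the space $U_2$ and the degree $\sigma$, the number in Lemma~\ref{lem:fischer} is $2(m_0-m)$. The stated condition says that $m_0>\sigma/2$ or $m_0=0$. In that case $\cQ_\sigma(U_2)\cong\cH_\sigma(U_2)$, as required.

Suppose the condition fails. Then $\sigma+\nu=j+c-1<0$, so $\nu$ and $\mu$ are odd, and $m_0$ is an integer with $1\leq m_0\leq\sigma/2$. The Casimir eigenvalue $l(l+\nu)$ is non-zero for $0<l\leq\sigma$. Hence the $\osp(V_2)$-invariants of $\cQ_\sigma(U_2)\cong N_\sigma(V_2)$ are the constants, and each non-zero invariant generates the module.

On the other hand, by \eqref{eq:fischer}, the module $\cH_\sigma(U_2)$ has the submodule
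\[
(y_0^2+|y|^2)^{m_0}\,\cH_{\sigma-2m_0}(U_2).
\]
It is proper, since it does not contain $(y_0+\imath y_1)^\sigma$. Lemma~\ref{lem:fischer} applies in degree $\sigma-2m_0$, where the number is $-2(m_0+m)$. So this submodule is isomorphic to $N_{\sigma-2m_0}(V_2)$ and contains a non-zero $\osp(V_2)$-invariant. Hence $\cQ_\sigma(U_2)\not\cong\cH_\sigma(U_2)$. By the Krull--Schmidt theorem, the direct sums of $\dim\cH_j(U_1)$ copies of these modules are not isomorphic either.
\end{proof}

\subsection{Submodules}

The Casimir elements $\Omega_{U_1}$, $\Omega_{V_1}$ and $\Omega_{V_2}$ preserve every $\mg$-submodule of $W$. They act on $W_{j,k,l}$ by
\begin{equation}\label{eq:eigen}
j(j+\mu+1),\qquad k(k+\mu),\qquad l(l+\nu).
\end{equation}
Call a non-zero vector of $W$ \emph{pure} if it lies in a single $W_{j,k,l}$. We also write $v$ for the generator $\tK_{\nu/2}(r)$, which spans $W_{0,0,0}$.

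\begin{lemma}\label{lem:pure}
If $c\notin-\mN$, every pure vector generates $W$.
\end{lemma}

\begin{proof}
In the submodule generated by a pure vector, choose a pure $w\in W_{j,k,l}$ with $j+k+l$ minimal. We use \eqref{eq:tau} and \eqref{eq:D} to lower an index.
\begin{itemize}
\item If $k>0$, then $A_iw\in W_{j,k+1,l}\oplus W_{j,k-1,l}$, with $W_{j,j+1,l}=0$. The lower component has the coefficient $j+1-k$, so it is non-zero for some $i$.
\item If $l>0$, the same holds for $B_iw$ and the index $l$, with coefficient $-(j+l+c-1)\neq0$.
\item If $k=l=0<j$, the same holds for $Dw$ and the index $j$, because $(j+c-1)\sigma_j\neq0$.
\end{itemize}
The eigenvalues \eqref{eq:eigen} of the two components differ by $2(2k+\mu)$, $2(2l+\nu)$ and $2(2j+\mu+1)$ respectively, and these numbers are non-zero. So the lower component lies in the submodule, contrary to minimality. Hence $w\in\mC v$.
\end{proof}

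\begin{proposition}\label{prop:simple}
Part (2) of Theorem~\ref{thm:main} holds.
\end{proposition}

\begin{proof}
\emph{Let $c\in-\mN$.} Then $p+q$ is even and $\sigma_0<-\nu$. By \eqref{eq:eigen}, the common kernel of $\Omega_{U_1}$ and $\Omega_{V_2}$ in $W$ is $\mC v$. In any direct decomposition of $W$, one summand therefore contains $v$. So $W$ is indecomposable.

In the action of $A_i$, $B_i$ and $D$, every term that decreases $j+l$ decreases it by one and has the factor $j+l+c-1$. Hence the summands of $W$ with $j+l\geq1-c$ form a proper non-zero submodule.

In the remaining cases $c\notin-\mN$. Then $\mu\geq0$ by \eqref{eq:mu}, so the eigenvalues \eqref{eq:eigen} determine $j$ and $k$. They determine $l$ up to the exchange $l\leftrightarrow-\nu-l$.

\emph{Let $p,q\geq3$.} Take $w\neq0$ in a submodule $Y$. Then $w'=(y_1+\imath y_2)^mw$ lies in $Y$. It is non-zero, because $y_1+\imath y_2$ is invertible on a dense open subset of $C$. The weights of the rotations of the $(y_1,y_2)$-plane on $W_{j,k,l}$ lie in $[-l,l]$, and the multiplication shifts all weights by $m$. For large $m$, all components of $w'$ thus have $l>|\nu|$. They are separated by \eqref{eq:eigen}, so $Y$ contains a pure vector. By Lemma~\ref{lem:pure}, $Y=W$.

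\emph{Let $\min(p,q)=2$.} Now $V_2=\mR^{1|2m}$ with $-\nu=2m+1$, and $C$ has the two components $\pm y_1>0$. The function $\psi=\sgn(y_1)|y|^{-\nu}$ is harmonic, and expanding it in the odd variables shows that it is a polynomial. So $\psi\in\cH_{-\nu}(V_2)$. Since $K_\alpha=K_{-\alpha}$,
\[
\sgn(y_1)\,v=2^\nu\,\psi\,\tK_{-\nu/2}(r)\in W_{0,0,-\nu}.
\]
This space lies in $W$, because $\sigma_0+\nu=c-1\geq0$ if $p+q$ is even. Multiplication by $\sgn(y_1)$ commutes with $\mg$. It therefore preserves $W$ and splits it as $W^+\oplus W^-$.

The map $\varepsilon\colon y\mapsto-y$ normalises $\pi_C(\mg)$, interchanges $W^+$ and $W^-$, and acts on $W_{j,k,l}$ by $(-1)^l$. As $\nu$ is odd, this sign distinguishes $l$ from $-\nu-l$. If $Y\subset W^\pm$ is a non-zero submodule, then $Y\oplus\varepsilon Y$ therefore contains a pure vector. So $Y\oplus\varepsilon Y=W$ and $Y=W^\pm$.
\end{proof}

\subsection{Harish-Chandra supermodules}

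The group $K=O(p)\times O(q)\times U(n)$ is maximal compact in $O(p,q)\times Sp(2n,\mR)$, the Lie group underlying $OSp(p,q|2n)$. A Harish-Chandra supermodule is a finitely generated $(\mg,K)$-module with finite $K$-multiplicities.

As in \cite{BF}, the last step is the globalisation theorem of Alldridge \cite[Theorem A]{Al}. It states that if the Lie group underlying a Lie supergroup is almost connected and real reductive, then each Harish-Chandra supermodule is the space of $K$-finite vectors of a unique smooth Fr\'echet representation of moderate growth.

\begin{corollary}\label{cor:group}
Let $p+q$ be even and $\nu+2\notin-2\mN$. Then $W$ is a Harish-Chandra supermodule. It therefore has a unique smooth Fr\'echet globalisation of moderate growth for $OSp(p,q|2n)$.
\end{corollary}

\begin{proof}
Let $K$ act on $W_j\cong\cH_j(U_1)\otimes\cQ_{\sigma_j}(U_2)$ by linear substitutions. This action is locally finite and its differential is the restriction of $\pi_C$. So the identity component of $K$ acts compatibly with $\mg$.

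The group $K$ is generated by its identity component and the reflections $x_1\mapsto-x_1$ and $y_1\mapsto-y_1$. These reflections commute with $\Phi_j$, with $S$ and with the substitution in Lemma~\ref{lem:sphere}. Hence they act on $W$ as the corresponding reflections of $C$, and so they commute with $D$. They also fix $L_e$, and they are compatible with $\mk$ by construction. Thus they are compatible with $\mg$.

Under $O(q)$, the finite-dimensional space $W_j$ is a multiple of $\cH_j(\mR^q)$ if $U_1$ is the factor $\mR^q$, and of $\cH_{\sigma_j}(\mR^q)$ otherwise. These are inequivalent irreducible modules for distinct $j$, so all $K$-multiplicities are finite. Finally, $W$ is cyclic by definition.
\end{proof}

\appendix

\section{Bessel functions and generalised Laguerre functions}\label{app}

Let $I_\alpha$ and $K_\alpha=K_{-\alpha}$ be the modified Bessel functions, and put
\[
\tI_\alpha(r)=(r/2)^{-\alpha}I_\alpha(r),\qquad \tK_\alpha(r)=(r/2)^{-\alpha}K_\alpha(r).
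\]
We use the following facts from \cite[Sections 3.7, 3.71 and 7.23]{Wa}. The function $\tI_\alpha$ is entire and even, with $\tI_\alpha(0)=1/\Gamma(\alpha+1)$. For $h=\tI_\alpha$ and for $h=\tK_\alpha$,
\begin{equation}\label{eq:bessel}
h''+\frac{2\alpha+1}{r}h'=h,\qquad\text{and}\qquad \tI_\alpha'=\frac r2\tI_{\alpha+1},\qquad \tK_\alpha'=-\frac r2\tK_{\alpha+1}.
\end{equation}
As $r\to\infty$,
\begin{equation}\label{eq:asymp}
\tK_\alpha(r)\sim\frac{\sqrt\pi}{2}\Big(\frac r2\Big)^{-\alpha-\frac12}e^{-r}.
\end{equation}
The generalised Laguerre functions of \cite{HKMM} are defined by
\begin{equation}\label{eq:laguerre}
\sum_{j=0}^\infty\Lambda^{\mu,\nu}_{2,j}(r)\,t^j=(1-t)^{-\frac{\mu+\nu+2}{2}}\,\tI_{\mu/2}\Big(\frac{tr}{1-t}\Big)\,\tK_{\nu/2}\Big(\frac{r}{1-t}\Big),
\end{equation}
with $\Lambda^{\mu,\nu}_{2,j}=0$ for $j<0$. For $\mu\geq-1$, the function $\Lambda^{\mu,\nu}_{2,0}$ is a non-zero multiple of $\tK_{\nu/2}$.

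\end{document}
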